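# Quadratures for PDE systems of Lie class one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglikov reduced compatible PDE systems of class ω = 1 to rank 2 distributions. He stated that such a system is integrable in quadratures if and only if it has a transitive solvable symmetry algebra. We show that the "only if" part is false and prove a corrected criterion. In dimension n ≥ 6 we classify the systems integrable by one quadrature. We then find an obstruction which shows that a generic system, and an explicit one, cannot be integrated by any finite number of quadratures and linear ODEs. Finally, we show that an ODE system of order n − 4 always suffices and that this order is generically optimal.

## 1. Introduction

Everything is smooth and local. Unless a point is specified, a property of a distribution is required only on some nonempty open subset. Our negative results therefore hold on every open subset.

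Let ℰ be a compatible regular system of class ω = 1. By [K], its quotient by the Cauchy characteristics carries a rank 2 distribution, and the solutions of ℰ are preimages of integral curves. Fix the first integrals and de-prolong as far as possible [C, AK]. There are then two possibilities on a dense open set.

In the first, the distribution is Goursat and ℰ is integrable in closed form. In the second, we reach a *nondegenerate* distribution Δ on a manifold M of dimension n ≥ 5. This means that $\Delta^1=\Delta$ and $\Delta^{i+1}=\Delta^i+[\Delta,\Delta^i]$ have constant ranks, eventually equal TM, and satisfy $\operatorname{rank}\Delta^3=5$. As in [K], integrating ℰ means finding the integral curves of Δ. **From now on Δ is nondegenerate.**

A *formula of order k* for Δ is a system
$$w'=H(t,f,\dots,f^{(\ell)},w),\qquad \gamma(t)=\Psi(t,f,\dots,f^{(\ell)},w)\tag{1}$$
all of whose curves γ are tangent to Δ. Here f is any finite tuple of arbitrary functions, ℓ is arbitrary, and w ranges in a k-dimensional manifold. The maps H and Ψ are smooth on an open set T of the space of their arguments.

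Let $\rho_r$ send $(t,f,\dots,f^{(\ell+r)},w)$ to the r-jet of the unparametrized curve γ, wherever γ′ ≠ 0. We require that some $\rho_r$ has rank greater than dim T somewhere. By Sard's theorem, every formula that yields the general integral curve satisfies this requirement. We do not assume that f or w can be recovered from γ.

We call (1) a *quadrature formula* if $w\in\mathbb R^k$ and each $H_i$ is independent of $w_i,\dots,w_k$. We call it a *Lie formula* if $w=(w_1,\dots,w_\nu)$, each $w_i$ lies in a Lie group $G_i$, and $w_i'$ is a combination of right-invariant fields with coefficients independent of $w_i,\dots,w_\nu$. Lie formulas cover all finite sequences of quadratures, linear systems and Riccati equations.

### Previous results

- Hilbert [Hi], for $z'=(y'')^2$, and Cartan [C], in general, showed that nondegenerate distributions are not integrable in closed form (k = 0).
- Kruglikov's proof of Lie's theorem [K, Theorem A and §1.2] gives k = n − 2. For n = 5, Goursat's normal form [Go] gives k = 1.
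- The second half of [K, Theorem B] is the criterion quoted in the abstract. The argument there shows that a solvable symmetry algebra of dimension n − 2, transversal to Δ, is sufficient. Tanaka-flat distributions are also integrable in quadratures [AK, K].
- Vector fields in a finite-dimensional transitive solvable Lie algebra are integrable in quadratures [CFG]; see also [GG]. Related notions are solvable structures for involutive distributions [B] and Liouvillian control systems [Ch].

I know of no earlier proof that some rank 2 distribution has no quadrature formula, nor of a lower bound for (1) beyond k ≥ 1.

### New results

A *lift* of Δ is a map π: T → M together with vector fields X, Y on T such that dπ(X), dπ(Y) is a basis of Δ at every point. The fields need not be projectable. A lift is a *covering* if X, Y and their iterated brackets span TT.

**Theorem 1.** Δ has a quadrature formula if and only if it has a covering in which X and Y generate a solvable Lie algebra, possibly of infinite dimension.

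Kruglikov's sufficient condition is a special case with T = M. Indeed, the lifts to Δ of the coordinate fields on M/G lie in the solvable algebra $\mathbb R^2\ltimes C^\infty(\mathbb R^2,\mathfrak g)$.

**Theorem 2.** Let n = m + 3 ≥ 6.

(a) The following are equivalent:

1. Δ has a formula of order 1.
2. $\Delta^m$ is a hyperplane field ker θ with θ∧dθ∧dθ = 0.
3. Δ is equivalent to a scalar Monge equation $z'=F(x,y,\dots,y^{(m)},z)$.

(b) Δ is integrable by one quadrature if and only if it is equivalent to
$$z'=G\quad\text{or}\quad z'=yz+G,\qquad G=G(x,y,\dots,y^{(m)}).$$

(c) The equation $z'=yz+\exp(y^{(m)}+xy^2)$ is integrable by one quadrature but has no nonzero infinitesimal symmetry. Hence the "only if" part of the quadrature criterion in [K, Theorem B] is false.

A weaker necessary condition does hold. Say that Δ has an *algebraic axis* at p if there are coordinates ζ centred at p, and a frame of Δ, with the following property. As a runs over the coefficients of the frame and β over all multi-indices, the Taylor series in s of $\partial^\beta a(s,0,\dots,0)$ generate a field of finite transcendence degree over ℝ. If $\partial/\partial\zeta_1$ is a symmetry, these series can all be made constant.

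To define genericity, write Δ on an open subset of $\mathbb R^n$ as
$$\Delta=\Big\langle\partial_1+\sum_{i\ge3}a_i\partial_i,\ \partial_2+\sum_{i\ge3}b_i\partial_i\Big\rangle .$$
The r-jet of (a,b) at a point consists of $J_r=(2n-4)\binom{r+n}{n}$ numbers. Call Δ *generic* if, at every point and for every r, these numbers have transcendence degree at least $J_r-n$ over ℚ. This asks the jets to avoid countably many varieties of codimension greater than n. By Thom's transversality theorem, generic distributions form a residual set in the $C^\infty$ topology.

**Theorem 3.**

(a) If Δ has a Lie formula, then it has an algebraic axis at some point.

(b) Let $g_1,\dots,g_5$ be real-analytic functions, none of which satisfies an algebraic differential equation, and let $g_4''\neq0$. Then
$$z'=g_1(x)+g_2(y)+g_3(y')+g_4(y'')+g_5(z)$$
has no Lie formula. By Hölder's theorem [Hö], one may take every $g_i$ to be the Gamma function on (0,∞).

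(c) For every n ≥ 5, a generic Δ has no Lie formula.

**Theorem 4.** Near every point, Δ is equivalent to a system $z'=F(x,y,y',y'',z)$ with $z\in\mathbb R^{n-4}$, so it has a formula of order n − 4. A generic Δ has no formula of smaller order.

The normal form in Theorem 4 is elementary and may be classical, although I know it in the literature only for n = 5. It shows that every Δ comes from a class one system: add an independent variable τ and the equations $y_\tau=0$, $z_\tau=0$.

These results have three limits. Theorem 1 is not an algorithm, because it does not bound dim T. Necessity in Theorem 2(b) is not proved for n = 5. Theorem 3(a) gives no obstruction for equations with algebraic coefficients.

## 2. From formulas to lifts

For a lift put D = ⟨X,Y⟩ and W = ker dπ. Every frame of Δ is π-related to a frame of D. Therefore
$$d\pi(D^i)=\Delta^i,\qquad \pi\text{ is a submersion},\qquad [D,W]\subset W\oplus D.\tag{2}$$
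On a dense open set, X, Y and their brackets span an integrable distribution of locally constant rank. Restricting a lift to a local leaf gives a covering. The flows of X and Y act transitively on the leaf, which gives:

(∗) *A field that commutes with X and Y and is tangent to a local leaf at one point is tangent to it everywhere.*

Write $f^\alpha_i$ for the jet coordinates in (1). For a constant vector u put
$$X=\partial_t+\sum_{\alpha,\,i<\ell}f^\alpha_{i+1}\partial_{f^\alpha_i}+\sum_\alpha u^\alpha\partial_{f^\alpha_\ell}+H\partial_w,\qquad U_{\alpha,j}=\operatorname{ad}_X^j\partial_{f^\alpha_\ell}.$$

**Lemma 5.** For some u, α and j, the map Ψ and the fields X and $Y=U_{\alpha,j}$ form a lift on an open subset of T.

*Proof.* Choose a point where rank $\rho_r>\dim T$, and let u be the value of $f^{(\ell+1)}$ there. Near the corresponding point of T we have Xx ≠ 0 for some component x of Ψ. Since $f^{(\ell+1)}$ is arbitrary, dΨ maps X and all $U_{\alpha,0}$ into Δ.

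Suppose that every $d\Psi(U_{\alpha,j})$ is a multiple of dΨ(X) throughout this neighbourhood. Put Z = X/Xx and $U^\circ_{\alpha,j}=U_{\alpha,j}-(U_{\alpha,j}x)Z$. The fields $U^\circ_{\alpha,j}$ kill the components of Ψ. Moreover
$$[Z,U^\circ_{\alpha,j}]=U^\circ_{\alpha,j+1}/Xx,$$
because the two sides differ by a multiple of X and both kill x. So Z preserves the set of functions killed by all $U^\circ_{\alpha,j}$. Each such function g satisfies dg/dx = Zg along solutions of (1). Hence $\rho_r$ factors through T near the chosen point, a contradiction.

Take the least j for which some $d\Psi(U_{\alpha,j})$ is independent of dΨ(X) somewhere in the neighbourhood. It remains to show that this vector lies in Δ when j > 0. If θ annihilates Δ, then
$$\Psi^*\theta(U_{\alpha,j})=-\Psi^*d\theta(X,U_{\alpha,j-1})=0,$$
since X and $U_{\alpha,j-1}$ have proportional images. ∎

Put $Y_i=\operatorname{ad}_X^iY$. Its projection to the jet space is $\pm\partial/\partial f^\alpha_{\ell-j-i}$, or zero if the index is negative. In particular, each $[Y_i,Y_{i'}]$ has only w-components.

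## 3. Proof of Theorem 1

*Necessity.* Order the coordinates of a quadrature formula as $t,f_\ell,\dots,f_0,w_1,\dots,w_k$. Consider the fields in which each coefficient depends only on the preceding coordinates. They form a Lie algebra containing X and Y. It is solvable, because the fields whose first i coefficients vanish form a chain of ideals with abelian quotients. Now restrict the lift of Lemma 5 to a leaf.

*Sufficiency.* Let X and Y generate a transitive solvable algebra 𝔰 on T. We show by induction on dim T that $\gamma'=f^1X+f^2Y$ can be solved by quadratures on an open set. Projecting to M then gives the general integral curve of Δ. Reduction by an abelian ideal is also the idea of [CFG].

Let 𝔞 be the last nonzero term of the derived series of 𝔰. Near a point where 𝔞 has maximal rank r, choose coordinates $(b,\zeta)\in B\times\mathbb R^r$ with all $\partial_{\zeta_i}\in\mathfrak a$. Every element of 𝔞 has the form $\sum c_i(b)\partial_{\zeta_i}$. For U ∈ 𝔰 we have $[\partial_{\zeta_i},U]\in\mathfrak a$. Hence U is the sum of a field Ū on B and a b-dependent affine field in ζ.

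Replace the affine fields by the corresponding right-invariant fields on the affine group Aff(r). The resulting fields on B × Aff(r) are invariant under right translations. After shrinking B, they span a distribution of constant rank, and by induction b(t) is obtained by quadratures.

Let P be the local leaf through $(b_0,e)$. The vertical space of P → B at this point is the image 𝔥 of $\{U\in\mathfrak s:\bar U(b_0)=0\}$ under restriction to the fibre. So 𝔥 is solvable. By (∗), the left-invariant fields defined by 𝔥 are tangent to P. Thus locally $P=B\times\mathsf H$, where 𝖧 has Lie algebra 𝔥. The 𝖧-components of the lifted fields are right-invariant, with coefficients depending on b.

Choose a basis $e_1,e_2,\dots$ of 𝔥 such that the spaces $\mathfrak h_i=\langle e_i,e_{i+1},\dots\rangle$ are subalgebras, each an ideal in the preceding one. Use the coordinates $\exp(w_1e_1)\exp(w_2e_2)\cdots$. A right-invariant field projects to $\mathsf H/\mathsf H_{i+1}$, which has coordinates $w_1,\dots,w_i$, and there it commutes with $\partial_{w_i}$. So its i-th coefficient depends only on $w_1,\dots,w_{i-1}$.

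The lifted curve (b(t), g(t)) is therefore obtained by quadratures. Finally $\zeta(t)=g(t)\zeta_0$, where $\zeta_0'=0$. ∎

## 4. Proof of Theorem 2

**Lemma 6.** Let m ≥ 2. Suppose that $x,y,y_1$ are independent functions and that $\theta_0=dy-y_1dx$ vanishes on $\Delta^m$ but at no point on $\Delta^{m+1}$. After a Legendre transformation if necessary, these functions extend to coordinates in which Δ is $z'=F(x,y,\dots,y^{(m)},z)$ with $z\in\mathbb R^{n-m-2}$.

*Proof.* The form $d\theta_0=dx\wedge dy_1$ is nonzero on $\Delta\times\Delta^m$. So we may assume $dx|_\Delta\ne0$.

Suppose $\theta_i=dy_i-y_{i+1}dx$ vanishes on $\Delta^l$ but not on $\Delta^{l+1}$, where l = m − i ≥ 2. Then $dx\wedge dy_{i+1}$ vanishes on $\Delta\times\Delta^{l-1}$ but not on $\Delta\times\Delta^l$. Hence, for a unique function $y_{i+2}$, the form $\theta_{i+1}=dy_{i+1}-y_{i+2}dx$ vanishes on $\Delta^{l-1}$, and it does not vanish on $\Delta^l$.

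At the end, $\theta_{m-1}$ vanishes on Δ but not on $\Delta^2$, so $dx\wedge dy_m\neq0$ on Δ. Thus $(x,y,\dots,y_m)$ maps Δ isomorphically to the Cartan distribution of $J^m=J^m(\mathbb R,\mathbb R)$. As in (2), this map is a submersion. Complete it to a chart by first integrals z of the line field Δ ∩ ker dx. ∎

**Part (a).** Pfaff's theorem and Lemma 6 give 2 ⇒ 3, and 3 ⇒ 1 is clear.

Assume 1. Take the lift of Lemma 5 and put $v=\partial_w$. The brackets $[Y_i,Y_j]$, [X,v] and $[Y_i,v]$ are multiples of v. Also $[Y_0,Y_1]\neq0$, since $\Delta^3$ has rank 5. Therefore
$$D^i=\langle X,v,Y_0,\dots,Y_{i-1}\rangle\qquad(i\ge3).$$
The ranks of the $\Delta^i$ increase strictly up to n. So dΨ maps $X,v,Y_0,\dots,Y_m$ to a basis of TM, and $\Delta^m$ is a hyperplane field ker θ. Among the brackets of the generators of $D^m$, only $[X,Y_{m-1}]$ leaves $D^m$. Hence dθ has rank 2 on ker θ, which proves 2.

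We record two consequences.

First, in the coordinates of Lemma 6 we have $\Delta^m=\ker(dy-y_1dx)$. So every symmetry of Δ projects to a prolonged contact field on $J^m$ and preserves the line field $V=\langle\partial_z\rangle$. This is a case of the Lie–Bäcklund theorem of [AK].

Second, **dΨ(v) spans V**. Indeed, the images of v and $Y_0$ lie in the kernel of $d\theta|_{\ker\theta}$, so they kill $x,y,y_1$. In particular Xx ≠ 0. Since $y_{i+1}=Xy_i/Xx$ and [X,v] is a multiple of v, induction shows that v kills $y_2,\dots,y_m$.

**Part (b).** The first normal form is a quadrature. The second is solved by
$$y=f',\qquad z=e^f\int e^{-f}G(x,f',\dots,f^{(m+1)})\,dx.$$

Conversely, in a formula with one quadrature, v commutes with X and Y. Write $d\Psi(v)=\lambda\partial_z$, where λ is a nonvanishing function on T. Let
$$X_M=\partial_x+\sum_{i<m}y_{i+1}\partial_{y_i}+F\partial_z,\qquad Y_M=\partial_{y_m},$$
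and let $\tilde X,\tilde Y\in D$ be their lifts. They commute with v, because v preserves D and kills x and $y_m$. Applying these commutators to z gives $\tilde X\lambda=F_z\lambda$ and $\tilde Y\lambda=0$. So $\Psi_1=(\Psi,\lambda)$, with the same X and Y, is a lift of
$$\Delta_1=\langle X_M+F_z\lambda\partial_\lambda,\ Y_M\rangle\quad\text{on }M_1=M\times\mathbb R^*.$$
The field $\Lambda=\lambda\partial_\lambda$ is a symmetry of $\Delta_1$. Shrink M so that all $\Delta_1^i$ have constant rank.

Suppose first that $\Delta_1$ is not bracket-generating. Its leaves are then graphs of functions $\lambda_0$ on M, and $\lambda_0\partial_z$ commutes with $X_M$ and $Y_M$. The new coordinate $\int dz/\lambda_0$ gives the first normal form.

Otherwise $\Delta_1$ is nondegenerate, and the proof of (a) applies to $\Psi_1$. So $d\Psi_1(v)$ spans a Λ-invariant line field $V_1$ with $M_1/V_1=J^{m+1}$. It is the unique vector of $V_1$ on which dz = λ. Hence v descends to a symmetry $v_1$ of $\Delta_1$. Since $[\Lambda,v_1]\in V_1$ and $[\Lambda,v_1]z=\lambda$, we have $[\Lambda,v_1]=v_1$.

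The field Λ projects to a nonzero prolonged contact field on $J^{m+1}$. Where its generating function is nonzero, a contact field is the Reeb field of a contact form. By Darboux's theorem, on an open set it equals $\partial_h$ in suitable jet coordinates $(t,h,h_1,\dots,h_{m+1})$. The fields Λ and $e^{-h}v_1$ commute, so we can choose a fibre coordinate $\tilde z$ with $\Lambda=\partial_h$ and $v_1=e^h\partial_{\tilde z}$.

On $\Delta_1$ we then have $d\tilde z=A\,dt+B\,dh_{m+1}$, with A and B independent of h. Invariance under $v_1$ gives $A_{\tilde z}=h_1$ and $B_{\tilde z}=0$. Subtract $\int B\,dh_{m+1}$ from $\tilde z$, and rename t and $h_1$ as x and y. This gives the second normal form on $M=M_1/\Lambda$.

**Part (c).** Put $\kappa=y_m+xy^2$ and $F=yz+e^\kappa$. The equation is nondegenerate because $F_{y_my_m}\ne0$. Let $D_x$ be the total derivative in the variables $x,y,y_1,\dots$. A symmetry has the form
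$$U=\xi\partial_x+\eta\partial_y+\dots+\eta_m\partial_{y_m}+Z\partial_z,$$
where, for a generating function $\varphi(x,y,y_1)$,
$$\xi=-\varphi_{y_1},\qquad \eta=\varphi+y_1\xi,\qquad \eta_m=D_x^m\varphi+y_{m+1}\xi.$$
The remaining conditions are $Z_{y_m}=0$ and $D_xZ+F(Z_z-D_x\xi)=UF$. Everything here except $e^\kappa$ is polynomial in $y_m$, so the last equation splits:
$$Z_z-D_x\xi=U\kappa,\qquad D_xZ+yz(Z_z-D_x\xi)=\eta z+yZ.\tag{3}$$

The first equation gives Z = σz + ρ, with σ and ρ independent of z. The second then gives $D_x\rho=y\rho$ and $D_x\alpha=\varphi$, where α = σ − yξ. Comparing highest derivatives yields ρ = 0 and α = α(x,y). Thus
$$\xi=-\alpha_y,\qquad\eta=\alpha_x,\qquad\partial\eta_m/\partial y_m=(m+1)D_x\alpha_y.$$
In the first equation of (3), only $\eta_m$ can involve $y_m$. Hence α = A(x) + By with B constant, and that equation becomes
$$A=A^{(m+1)}-By^2+2xyA'.$$
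So B = 0, A′ = 0 and A = 0. Therefore U = 0.

To obtain a scalar PDE system as in [K], put u = z(x) + τy(x). These functions are exactly the solutions of
$$u_{\tau\tau}=0,\qquad u_x-\tau u_{x\tau}=u_\tau(u-\tau u_\tau)+\exp(\partial_x^mu_\tau+xu_\tau^2).$$
This system is compatible and has class one, since its symbol ideal is generated by $\partial_\tau^2$ and $\partial_x^m\partial_\tau$. Its equation manifold is the product of the τ-line and a prolongation of M. Its internal symmetries project to symmetries of Δ, so they are all Cauchy characteristics. Yet its general solution requires only one quadrature. ∎

## 5. Proof of Theorem 3(a)

**Step 1. There is a covering with a field v that commutes with X and Y and has dπ(v) ≠ 0 at some point.**

Let $T_i$ be the product of the jet space with $G_1\times\dots\times G_i$. The fields X and Y of Lemma 5 project to each $T_i$, where they commute with the left-invariant fields of $G_i$. Take local leaves $O_i\subset T_i$ through the projections of a general point. The maps $O_i\to O_{i-1}$ are submersions. By (∗), their vertical spaces are spanned by left-invariant fields tangent to $O_i$.

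Let i be least such that X and Y, on an open subset of $O_i$, form a covering of Δ for some map π. Such an i exists by Lemma 5. We have i > 0, because [Y,[X,Y]] = 0 on $T_0$ while $\Delta^3$ has rank 5. By minimality, π does not factor locally through $O_{i-1}$. So one of the vertical left-invariant fields is the required v.

**Step 2. The foliation W is defined over a field of finite transcendence degree.**

This step is a variant of the finiteness theorem for symmetry algebras; compare [AK, K2].

Choose coordinates $\zeta_1,\dots,\zeta_N$ on the covering, centred at the point of Step 1, such that $v=\partial_1$ and $\partial_1,\dots,\partial_n$ span a complement to W. Then W has a frame
$$w_a=\partial_a-\sum_{i\le n}P_a^i\partial_i,\qquad n<a\le N.$$
Replace all functions by their Taylor series. The coefficients of X and Y lie in $K=\operatorname{Frac}\mathbb R[[\zeta_2,\dots,\zeta_N]]$. Let L be the field generated over K by all partial derivatives, of all orders, of the $P_a^i$. We claim that **L has finite transcendence degree over K**.

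Let δ: L → Ω be the universal K-derivation. In characteristic zero, $\operatorname{trdeg}_KL=\dim_L\Omega$. Since K is stable under the $\partial_i$, these derivations act on Ω and commute with δ [J]. So Ω is a module over the ring $\mathcal D=L[\partial_1,\dots,\partial_N]$ of differential operators. It is generated by the $\delta P_a^i$.

By (2), the fields
$$e_1=X,\quad e_2=Y,\quad e_3=[X,Y],\quad e_4=[X,e_3],\quad e_5=[Y,e_3]$$
are independent modulo W. Complete them to a basis modulo W by coordinate fields $e_6,\dots,e_n$. Apply δ to the coefficients of $w_a$ and write
$$\delta w_a\equiv\sum_i u_a^ie_i\pmod{\Omega\otimes W}.$$
The elements $u_a^i\in\Omega$ span the same L-space as the $\delta P_a^i$.

By (2), $[X,w_a]=\sum_b\lambda_a^bw_b+\mu_aX+\nu_aY$. The coefficients lie in L by Cramer's rule. Since δ kills X and Y,
$$[X,\delta w_a]\equiv\sum_b\lambda_a^b\,\delta w_b\pmod{\Omega\otimes(W\oplus D)}.\tag{4}$$
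A similar congruence holds for Y. Modulo Ω⊗(W⊕D), the two left sides are
$$\sum_{i\ge3}(Xu_a^i)e_i+u_a^2e_3+u_a^3e_4+\sum_{i\ge4}u_a^i[X,e_i],$$
$$\sum_{i\ge3}(Yu_a^i)e_i-u_a^1e_3+u_a^3e_5+\sum_{i\ge4}u_a^i[Y,e_i].$$

Let $\Omega_0$ be the L-span of all $u_a^i$ with i ≥ 4. The components of these congruences along $e_i$, i ≥ 4, show that the following elements lie in $\Omega_0$:
$$Xu_a^4+u_a^3,\quad Yu_a^4,\quad Xu_a^5,\quad Yu_a^5+u_a^3,\qquad Xu_a^i,\ Yu_a^i\ \ (i\ge6).\tag{5}$$
Hence $u_a^3\in\mathcal D\Omega_0$. The $e_3$-components then give $u_a^1,u_a^2\in\mathcal D\Omega_0$. So $\Omega=\mathcal D\Omega_0$.

Filter 𝒟 by order and Ω by $\mathcal D_{\le j}\Omega_0$. Then gr Ω is generated by $\Omega_0$ over $\operatorname{gr}\mathcal D=L[\sigma_1,\dots,\sigma_N]$. Write $\sigma_X,\sigma_Y$ for the symbols of X and Y. By (5), they kill $u_a^i$ for i ≥ 6, and
$$\sigma_Yu_a^4=0,\qquad\sigma_Xu_a^5=0,\qquad\sigma_Xu_a^4=\sigma_Yu_a^5.$$
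It follows that $\sigma_X^2$ and $\sigma_Y^2$ annihilate gr Ω.

We now use Gabber's theorem [Ga]: *if gr 𝒟 is a commutative Noetherian ℚ-algebra and Ω is a 𝒟-module with a good filtration, then the radical of the annihilator of gr Ω is closed under the Poisson bracket.*

The Poisson bracket of the symbols of two vector fields is the symbol of their commutator. Since X and Y are bracket-generating, the radical contains every $\sigma_i$. So gr Ω is finite-dimensional over L, which proves the claim.

**Step 3. Restriction to the axis.**

Use π to identify M with the slice $\zeta_{n+1}=\dots=\zeta_N=0$. There Δ has the frame
$$\sum_{i\le n}\Big(X^i+\sum_aX^aP_a^i\Big)\partial_i,\qquad\sum_{i\le n}\Big(Y^i+\sum_aY^aP_a^i\Big)\partial_i .$$
All derivatives of its coefficients are restrictions of elements of $L\cap\mathbb R[[\zeta]]$.

If power series are algebraically dependent over K, their restrictions to the $\zeta_1$-axis are algebraically dependent over ℝ. To see this, clear denominators in a relation. Choose a monomial in $\zeta_2,\dots,\zeta_N$ of least degree among those occurring in its coefficients, and extract the coefficient of that monomial.

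By Step 2, the $\zeta_1$-axis is therefore an algebraic axis. ∎

## 6. Proof of Theorem 3(b)

Write p = y′, q = y″ and F = φ(q) + R(x,y,p,z), where $\varphi=g_4$. Then Δ is annihilated by
$$\theta_1=dy-p\,dx,\qquad\theta_2=dp-q\,dx,\qquad\theta_3=dz-F\,dx.$$
Let $\mathbb E=\mathbb R((s))$. Take $c\in\mathbb R[[s]]^5$ with c(0) in the domain of F, and expand all analytic functions at c as formal series over 𝔼.

**Lemma 7.** Consider the series G that are sums of five series in one variable each, and for which some formal vector field ξ satisfies
$$\mathcal L_\xi\theta_1=\mathcal L_\xi\theta_2=0,\qquad\mathcal L_\xi\theta_3=G\,dx\qquad\text{on }\Delta.\tag{6}$$
These series form a finite-dimensional space over 𝔼.

*Proof.* Put $D_0=\partial_x+p\partial_y+R\partial_z$ and $X=D_0+q\partial_p+\varphi\partial_z$. Let $u_i=\theta_i(\xi)$ and $u=u_1$. By Cartan's formula, (6) implies
$$u_q=0,\qquad u_2=Xu,\qquad\partial_qu_3=\varphi'\partial_qu_2,$$
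$$G=Xu_3-\varphi'Xu_2-R_yu-R_pu_2-R_zu_3.$$
Put $A=D_0u$, $B=u_p$ and $C=u_z$. Let I(q) be a primitive of $\varphi'^2$. Then, for some h(x,y,p,z),
$$u_2=A+qB+\varphi C,\qquad u_3=\varphi B+IC+h.$$
So G is a combination of finitely many monomials in q, φ, φ′, I, of degree at most one in I. The coefficients are independent of q.

These monomials are linearly independent over ℝ. Indeed, q, φ, φ′, φ″ are algebraically independent. If I were a rational function r(q,φ,φ′), we would have the identity $\varphi'^2=r_q+\varphi'r_\varphi+\varphi''r_{\varphi'}$. It forces $r_{\varphi'}=0$ and then fails by degree in φ′. The Wronskian of the monomials is thus a nonzero analytic function, so they remain independent over 𝔼.

Because G is a sum of series in one variable, the coefficient of each monomial other than 1 is a constant. Pass to the subspace of solutions (ξ,G) on which all these constants vanish. It has finite codimension.

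Since $A_z=D_0C+R_zC$, the coefficients of I and φφ′ give
$$D_0C-R_zC=0,\qquad2D_0C+R_zC=0.$$
Hence C = 0. The coefficient of qφ gives $B_p=0$, so u = α(x,y) + pβ(x,y).

The coefficient of qφ′ gives
$$0=A_p+D_0B=\alpha_y+2\beta_x+3p\beta_y.$$
So $\beta_y=0$ and $\alpha_y=-2\beta_x$. The coefficient of φ′ now gives $0=D_0A=\alpha_{xx}-3p\beta_{xx}$. Thus α and β are affine.

On a further subspace of finite codimension we therefore have u = 0. The coefficients of q and φ then give $h_p=h_z=0$, so
$$G=h_x+ph_y-R_zh.$$
Since $G_{xz}=G_{yz}=0$ and $R_{zz}\ne0$, the series h is constant. Thus $G\in\mathbb E R_z$ on a subspace of finite codimension. ∎

Now suppose that Δ has an algebraic axis, with chart Φ: ζ ↦ (x,y,p,q,z). Expand functions of $(s+\zeta_1,\zeta_2,\dots,\zeta_5)$ as elements of $\mathbb E[[\zeta]]$. Then $\Phi=c+\Phi_1$, where c is the Taylor series of Φ(s,0) and $\Phi_1$ is an invertible formal map without constant term.

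By the definition of an algebraic axis, there is a field $L_0\subset\mathbb E$, of finite transcendence degree over ℝ, such that a frame $U_1,U_2$ of Δ has coefficients in $L_0[[\zeta]]$. Enlarge $L_0$ to contain the five components of c.

Let δ be any derivation of 𝔼 over $L_0$, acting on series coefficientwise. Apply it to the identities $\Phi^*\theta_i(U_j)=0$. Since $\delta U_j=0$, we obtain (6) with
$$\xi=(\delta\Phi_1)\circ\Phi_1^{-1},\qquad G=\delta F.$$
Here δF is obtained by applying δ to the Taylor coefficients $g_i^{(j)}(c_i)/j!$. It is a sum of five series in one variable.

Some component $c_i$ has $c_i'(0)\neq0$, so substitution of $c_i(s)$ is invertible. By the hypothesis on $g_i$, the series $g_i^{(j)}(c_i(s))$, j ≥ 1, are algebraically independent over ℝ. Infinitely many of them are therefore algebraically independent over $L_0$. The values of δ on these can be prescribed arbitrarily, so the series δF form an infinite-dimensional 𝔼-space.

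This contradicts Lemma 7. Hence there is no algebraic axis, and part (a) applies. ∎

## 7. Proof of Theorem 3(c)

**Lemma 8.** Suppose finitely many series in ℝ[[s]] have transcendence degree at most d over ℝ. Then their coefficients of degree at most μ have transcendence degree at most dμ + O(1) over ℚ.

*Proof.* Choose a transcendence basis among the series. Each other series g satisfies a polynomial relation Q(g) = 0, with coefficients polynomial over ℝ in the basis, such that $Q'(g)=cs^e+\cdots$ with c ≠ 0. For j > e, the coefficient of $s^{j+e}$ in this relation is
$$c\,g_j+[Q(g_{<j})]_{j+e}=0.$$
So $g_j$ is rational in the earlier coefficients of g, finitely many fixed numbers, and the coefficients of the basis of degree at most j + e. ∎

Suppose that a generic Δ has an algebraic axis at p, with chart Φ and transcendence degree d. Fix r and put $\beta_r=\binom{r+n-1}{n-1}$. The ideal
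$$\mathfrak i=(\zeta_1^{\mu+1})+(\zeta_2,\dots,\zeta_n)^{r+1}\subset\mathbb R[[\zeta]]$$
has codimension $(\mu+1)\beta_r$.

Let $k_\mu$ be the field generated over ℚ by the following numbers:

- the Taylor coefficients, modulo 𝔦, of the frame in the definition of the axis;
- the Taylor coefficients of Φ of degree at most μ + 1 in $\zeta_1$ and at most r + 1 in the other variables.

By Lemma 8,
$$\operatorname{trdeg}k_\mu\le(d+n\beta_{r+1})\mu+O_r(1).$$

The functions $a_i\circ\Phi$ and $b_i\circ\Phi$ are rational in that frame and the first derivatives of Φ, with denominators nonzero at the origin. So their coefficients modulo 𝔦 lie in $k_\mu$. These coefficients are also the values of $(2n-4)(\mu+1)\beta_r$ linear forms, defined over $k_\mu$, on the (μ + r)-jet of (a,b) at p. The forms are independent because Φ is invertible. Genericity therefore gives
$$J_{\mu+r}-n\le J_{\mu+r}-(2n-4)(\mu+1)\beta_r+\operatorname{trdeg}k_\mu.$$

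Letting μ → ∞ gives $(2n-4)\beta_r\le d+n\beta_{r+1}$. Letting r → ∞ then gives 2n − 4 ≤ n, which is false for n ≥ 5. Part (a) completes the proof. ∎

## 8. Proof of Theorem 4

**The normal form.** Choose a basis $\theta_0,\dots,\theta_{n-4}$ of the annihilator of $\Delta^2$, with $\theta_0$ nonzero on $\Delta^3$ at the given point. On $M\times\mathbb R^{n-4}$ consider
$$\vartheta=\theta_0+\sum_{i\ge1}\mu_i\theta_i .$$

At μ = 0, the vertical space $\langle\partial_{\mu_i}\rangle$ is isotropic for $d\vartheta|_{\ker\vartheta}$ and meets the kernel of this form trivially. Its orthogonal is $\langle\partial_{\mu_i}\rangle\oplus\Delta^2$, and $d\theta_0$ has rank 2 on $\Delta^2$. So $d\vartheta|_{\ker\vartheta}$ has rank 2(n − 4) + 2. This is maximal, since ker ϑ has dimension 2n − 5.

By the Pfaff–Darboux theorem, ϑ is proportional to $dy-\sum_{i=1}^{n-3}p_i\,dx_i$ in centred coordinates $(y,x_i,p_i,s)$. Linear symplectic maps of (x,p) lift to contact maps, and they act transitively on isotropic subspaces of a given dimension. We may therefore assume that the vertical space at the origin is $\langle\partial_{p_2},\dots,\partial_{p_{n-3}}\rangle$ modulo $\partial_s$.

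The submanifold $p_2=\dots=p_{n-3}=0$ is then a graph over M. Pulling ϑ back along it gives a multiple of $dy-p_1dx_1$ that vanishes on $\Delta^2$ but not on $\Delta^3$. Apply Lemma 6 with m = 2.

**Optimality.** Suppose a generic Δ has a formula of order k ≤ n − 5, and take the lift of Lemma 5. The fields $Y_0,Y_1,Y_2,[Y_0,Y_1]$ map to four independent vectors of $\Delta^3$. They are tangent to the slices of T on which only w and at most three jet coordinates vary.

Restrict Ψ to such a slice, near a point of maximal rank. Its image is a submanifold S of dimension d ≤ k + 3 and codimension c ≥ 2, with
$$\dim(TS\cap\Delta^3)\ge4.$$

Since Δ is bracket-generating, it is not tangent to S at some point p. After an affine change of coordinates, S is a graph y = h(x) near p, with $x\in\mathbb R^d$ and $y\in\mathbb R^c$. Replace y by y − h(x), and number the coordinates so that $dy_1|_\Delta\neq0$. Then, along S,
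$$TS\cap\Delta^3=\ker dy_1\cap\Delta^3.$$
In particular, the line $\Delta\cap\ker dy_1$ is tangent to S, and we may assume $dx_1\ne0$ on it.

Let $U=\partial_{y_1}+\cdots$ and $V=\partial_{x_1}+\cdots$ be the frame of Δ dual to $dy_1,dx_1$. It has 2n − 4 further coefficients. The fields $\operatorname{ad}_U^iV$, for i = 0, 1, 2, lie in $\Delta^3$ and kill $y_1$. They are therefore tangent to S:
$$(\operatorname{ad}_U^iV)\,y_a=0\quad\text{on }S,\qquad i=0,1,2,\quad a=2,\dots,c.$$

The left side is $\partial_{y_1}^i(Vy_a)$ plus a polynomial over ℚ in derivatives of the frame coefficients. These derivatives have order at most i and involve fewer than i differentiations in $y_1$. Differentiate the equations in x up to order r − 2, and solve successively for i = 0, 1, 2. This expresses $3(c-1)\binom{r-2+d}{d}$ entries of the r-jet of the frame at p as polynomials in the other entries.

The r-jet of the original coefficients (a,b) is rational in this r-jet, the (r + 1)-jet of h, and the entries of the affine change. Its transcendence degree is therefore at most
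$$J_r-3(c-1)\binom{r-2+d}{d}+c\binom{r+1+d}{d}+O(1).$$
Since 3(c − 1) > c, this is less than $J_r-n$ for large r. This contradicts genericity. ∎

## References

[AK] I. Anderson, B. Kruglikov, *Rank 2 distributions of Monge equations: symmetries, equivalences, extensions*, Adv. Math. 228 (2011); arXiv:0910.5946.

[B] P. Basarab-Horwath, *Integrability by quadratures for systems of involutive vector fields*, Ukrainian Math. J. 43 (1991).

[C] É. Cartan, *Sur l'équivalence absolue de certains systèmes d'équations différentielles et sur certaines familles de courbes*, Bull. Soc. Math. France 42 (1914).

[CFG] J. F. Cariñena, F. Falceto, J. Grabowski, *Solvability of a Lie algebra of vector fields implies their integrability by quadratures*, J. Phys. A 49 (2016), 425202.

[Ch] A. Chelouah, *Diffieties and Liouvillian systems*, arXiv:1010.3909.

[Ga] O. Gabber, *The integrability of the characteristic variety*, Amer. J. Math. 103 (1981).

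[GG] K. Grabowska, J. Grabowski, *Solvable Lie algebras of vector fields and a Lie's conjecture*, arXiv:1907.02925.

[Go] É. Goursat, *Leçons sur le problème de Pfaff*, Hermann, 1922, §76.

[Hi] D. Hilbert, *Über den Begriff der Klasse von Differentialgleichungen*, Math. Ann. 73 (1912).

[Hö] O. Hölder, *Über die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu genügen*, Math. Ann. 28 (1887).

[J] J. Johnson, *Kähler differentials and differential algebra*, Ann. of Math. 89 (1969).

[K] B. Kruglikov, *Lie theorem via rank 2 distributions (integration of PDE of class ω = 1)*, J. Nonlinear Math. Phys. 19 (2012). Statements are quoted from arXiv:1108.5854; Theorems A and B denote the two theorems of its introduction.

[K2] B. Kruglikov, *Finite-dimensionality in Tanaka theory*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011).
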